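\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dn}{\mathord\downarrow}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
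\numberwithin{equation}{section}

\begin{document}
\title{Homotopical structure of type dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dependency structure of a generalised algebraic theory determines a homotopy theory of its models, and we prove a nerve theorem for it. To each set-valued model $X$ we associate a space-valued functor $NX$ on contexts, in such a way that the space of isomorphisms $NX \simeq NY$ is the space of equivalences between $X$ and $Y$; we also characterise the functors which arise. The nerve has the universal property of a Rezk completion, and no hypothesis on the theory is needed. This gives a univalence principle, in spaces, for theories with operations, equations and unbounded dependency. It is essential that $NX$ need not preserve pullbacks. We answer two questions of Ahrens, North, Shulman and Tsementzis by showing that a structure need not have a univalent completion, and that a weak equivalence between univalent structures need not be invertible. We also find that three levels of dependency suffice to produce every connected homotopy type as a space of models.
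\end{abstract}
\maketitle

\section{Introduction}
Two groups count as the same when they are isomorphic, two categories when they are equivalent, and two Kan complexes when they are homotopy equivalent. Makkai~\cite{Makkai} observed that such notions of sameness can be read off from the way in which the sorts of a theory depend on one another (equality, where it is allowed, being one of the sorts). Call a homomorphism a \emph{cover} if it is surjective on each sort, at each value of the parameters of that sort; then two models are the same just when they are joined by a span of covers. This makes sense for any of Cartmell's \emph{generalised algebraic theories}~\cite{Cartmell}, and suggests that type dependency carries a geometry of its own. Garner~\cite{Garner}, having worked out the combinatorics of the structural rules of such theories, proposed to look for the geometry of dependent sequent calculi by way of a \emph{nerve functor}: an embedding into a functor category, together with a description of the image.

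For particular theories, we know what a geometrically meaningful nerve should be. A category has a Rezk completion~\cite{Rezk,AKS}; a quasicategory has a complete Segal space~\cite{JT}; and a model of Martin-L\"of type theory has a structured $(\infty,1)$-category~\cite{KS,Maruyama,Petrowitsch}. In each case a strict model is replaced by a space-valued one, whose \emph{isomorphisms} are the \emph{equivalences} of the original. But each case relies on some feature of the theory at hand, such as a model structure or the presence of identity types.

The most general result in this direction is the \emph{univalence principle} of Ahrens, North, Shulman and Tsementzis~\cite{ANST}. They consider signatures of finite height without operations, single out the \emph{univalent} structures for such a signature, and prove that isomorphisms of univalent structures correspond to split covers. Among the questions they leave open are whether the theory extends to generalised algebraic theories with operations; whether an arbitrary structure has a univalent completion; and whether the splitness can be dropped.

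The objective of this paper is to construct the nerve for every model of every generalised algebraic theory. We will see that the models of a theory and their equivalences form a space $\M$, whose paths are represented by spans, and that each model $X$ determines a functor $NX$ from contexts to spaces. Our main result, Theorem~\ref{thm:main}, says that $X \mapsto NX$ embeds $\M$ fully faithfully in the space of such functors, and identifies the image. It also shows that $NX$ receives a cover from $X$, through which construction every other space-valued model covered by $X$ maps to $NX$ in an essentially unique way. The theory may have operations, equations between terms or types, and chains of dependency of unbounded length. Since dependent sequent calculi are themselves the models of such a theory, they too acquire a nerve.

The price of this generality is that $NX$ need not be a \emph{model} in spaces: its value at a context $(x : A, y : B)$ need not be the product of its values at $A$ and at $B$. This cannot be avoided. We exhibit a structure of height three with no univalent completion, and a non-invertible cover between univalent structures of height four, thereby answering the second and third questions above in the negative. We show moreover that every connected homotopy type is a component of $\M$ for some signature of height three, whereas the univalent structures of that height only ever form a $2$-type.

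Our arguments are classical and take place in the $\infty$-category of spaces. We do not claim that the positive results can be carried out inside homotopy type theory, and they concern only equivalences between models, rather than arbitrary homomorphisms. The key step is an amalgamation property of spans, which adapts Moore's proof that simplicial groups are Kan complexes~\cite[\S17]{May} to the lattice of subcontexts of a context. The description of paths by spans follows the pattern of~\cite{Brown,DK,Cisinski}. Covers of models of general theories have been studied in~\cite{Frey,BH}, and classifying spaces of categories of first-order models in~\cite{CCY}.

The paper is arranged as follows. In Section~\ref{sec:models} we introduce models, covers and equivalences. In Section~\ref{sec:space} we define the space of models and give two descriptions of its paths. In Section~\ref{sec:amalg} we prove the amalgamation property, and deduce that infinite contexts are controlled by their finite subcontexts. Section~\ref{sec:nerve} constructs the nerve and proves the main result. Finally, Section~\ref{sec:analysis} compares the nerve with known completions, gives the two counterexamples, and realises arbitrary homotopy types.

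\section{Models and equivalences}\label{sec:models}
\subsection{Models and covers}
Throughout the paper we fix a generalised algebraic theory, and write $\C$ for its category of contexts and substitutions~\cite{Cartmell}. The empty context $1$ is terminal in $\C$. Each type $\Delta \vdash A$ has a display map $\Delta.A \to \Delta$, whose pullback along $\sigma \colon \Gamma \to \Delta$ is the display map of $\sigma^*A$.

\begin{Defn}
A \emph{model} is a functor $X \colon \C \to \cat{Set}$ preserving the terminal object and pullbacks of display maps, and a \emph{homomorphism} is a natural transformation. For $\delta \in X(\Delta)$, we write $X(A,\delta)$ for the fibre of $X(\Delta.A) \to X(\Delta)$ at $\delta$. A homomorphism $f \colon X \to Y$ is a \emph{cover} if each function $X(A,\delta) \to Y(A,f\delta)$ is surjective.
\end{Defn}

(For the relation with Cartmell's stricter models, see~\cite{Almeida}.) The category $\cat{Mod}$ of models is reflective in $[\C,\cat{Set}]$, is closed there under filtered colimits, and contains the representables $y\Gamma = \C(\Gamma,-)$. Covers are closed under composition and pullback, and a filtered colimit of covers of $X$ is a cover of $X$.

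\begin{Ex}\label{ex:theories}
For the theory of categories, with a sort for equality of parallel arrows, the covers are the fully faithful functors which are surjective on objects. For the theory of simplicial sets, with a sort of $n$-simplices depending on a boundary, they are the trivial Kan fibrations. By~\cite{Garner}, generalised algebraic theories are the algebras for a finitary monad on type-and-term structures, and so by~\cite{LS} they are the models of a theory with sorts for the types and the terms of each degree. Its covers are the interpretations surjective on the types of each context and on the terms of each type, as in~\cite{KL}.
\end{Ex}

\subsection{Infinitary contexts}
We will need contexts with infinitely many variables, and we will need to keep track of which variables depend on which. As with the heaps of~\cite{Garner}, we do so with a partial order. We call a subset of a poset \emph{closed} if it is downward closed.

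\begin{Defn}
An \emph{infinitary context} is a poset $V$ of \emph{variables}, in which the set $\dn v$ of strict predecessors of each $v$ is finite, together with a type for each variable. Types are defined by recursion along with a model $\fr S$ for each closed $S \subset V$:
\begin{itemize}
\item The type of $v$ consists of a type $\Delta_v \vdash A_v$ and an element $\delta_v \in \fr{\dn v}(\Delta_v)$;
\item Homomorphisms $x \colon \fr S \to X$ correspond to \emph{assignments} $S \to X$, that is, to families of elements $x_v \in X(A_v, x\delta_v)$ for $v \in S$.
\end{itemize}
We call the models of the form $\fr V$ \emph{free}.
\end{Defn}

Thus $\fr S$ is an iterated pushout of maps $y\Delta \to y(\Delta.A)$. If $S$ is finite, then on listing its variables we obtain an ordinary context $\Gamma_S$ with $\fr S \cong y\Gamma_S$. In general $\fr V$ is the directed colimit of the $\fr S$ for finite closed $S$. Assignments on closed subsets which agree on their common variables glue to an assignment on the union.

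\begin{Lem}\label{lem:lift}
\begin{enumerate}[(a)]
\item Let $S \subset V$ be closed and $Z \to X$ a cover. Given an assignment $V \to X$, any lifting to $Z$ of its restriction to $S$ extends to a lifting on $V$.
\item Any homomorphism $\fr V \to X$ extends to a cover $\fr{V'} \to X$, where $V$ is closed in $V'$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), choose the values by recursion on the order. For (b), consider each triple of a type $\Delta \vdash A$, an element $\delta \in \fr V(\Delta)$ and an element $a \in X(\Delta.A)$ over the image of $\delta$. Choose a finite closed set through which $\delta$ factors, and adjoin above it a variable of type $(A,\delta)$ with value $a$. Repeat $\omega$ times.
\end{proof}

\subsection{Equivalences}
\begin{Defn}
A span of homomorphisms $X \leftarrow Z \to Y$ is a \emph{bisimulation} if both legs are covers, and is \emph{extendable} if it admits a map of spans to a bisimulation. A homomorphism $f \colon X \to Y$ is an \emph{equivalence} if the span $(1_X,f)$ is extendable.
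\end{Defn}

Bisimulations can be reversed, can be composed by pullback, and are closed under filtered colimits of spans. Unwinding the definition, an equivalence is a section of a cover followed by a cover.

\begin{Lem}\label{lem:equiv}
\begin{enumerate}[(a)]
\item Equivalences are closed under composition, and include the covers and their sections.
\item If $t$ is a cover and $tg$ is an equivalence, then $g$ is an equivalence.
\item If $p$ is a cover, then a span $(p,f)$ is extendable just when $f$ is an equivalence.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), suppose that $(1,f)$ and $(1,g)$ map to bisimulations by $s$ and $s'$. Then $(1,gf)$ maps to their composite by $(s,s'f)$. The rest is immediate. For (b), let $t \colon Y' \to Y$, and let $(1,tg)$ map to a bisimulation $Z$ by $s$. Then $(1,g)$ maps to the bisimulation $Z \times_Y Y'$ by $(s,g)$. For (c), a map $h$ from $(p,f)$ to a bisimulation $(p',q')$ is an equivalence by (b), whence so is $f = q'h$. Conversely, if $(1,f)$ maps to a bisimulation $(p',q')$, then $(p,f)$ maps to $(pp',q')$.
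\end{proof}

\section{The space of models}\label{sec:space}
In this section, we assemble the models into a space and compute its paths. We write $\Sp$ for the $\infty$-category of spaces, in a universe large enough to contain $\cat{Mod}$, and $\abs{\mathcal A}$ for the classifying space of a category. Limits, colimits and fibres in $\Sp$ are homotopical ones, and a map of spaces is \emph{surjective} if it is so on $\pi_0$.

We use Quillen's Theorems A and B~\cite{Quillen}. The first says that a functor $J$ is a weak equivalence if each comma category $J \downarrow d$ is weakly contractible; in particular, this holds for an opfibration with weakly contractible fibres. The second says that, if the transition functors of an opfibration are weak equivalences, then its fibres are its homotopy fibres.

\subsection{Paths as spans}
\begin{Defn}
Let $\W$ be the category of models and equivalences. The \emph{space of models} is $\M = \abs{\W}$. For a model $B$, let $B \downarrow \W$ be the category whose objects are arbitrary homomorphisms $B \to X$, and whose maps are equivalences under $B$; we write $U[B] = \abs{B \downarrow \W}$.

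Given $X$ and $Y$ under $B$, let $\E_B(X,Y)$ be the category of extendable spans $X \leftarrow Z \to Y$ under $B$ whose left leg is a cover, with all maps of spans under $B$ as morphisms. We write $\Eq_B(X,Y) = \abs{\E_B(X,Y)}$. When $B$ is initial we omit it, and call $\Eq(X,Y)$ the \emph{space of equivalences} from $X$ to $Y$.
\end{Defn}

By Lemma~\ref{lem:equiv}, the legs of these spans and the maps between them are all equivalences. So each span gives a path in $U[B]$, and we obtain a map, natural in $B$, from $\Eq_B(X,Y)$ to the space of paths from $X$ to $Y$.

\begin{Prop}\label{prop:paths}
This map is an equivalence. In particular, two models lie in the same component of $\M$ just when there is a bisimulation between them.
\end{Prop}
\begin{proof}
We work under $B$ throughout. Fix $X$, and let $\mathcal K$ be the category of pairs of a cover $Z \to X$ and an equivalence $Z \to Y$, in which $Y$ may vary along equivalences. The functor $\mathcal K \to B \downarrow \W$ picking out $Y$ is an opfibration with fibres $\E_B(X,Y)$. The transition functor along a cover $Y' \to Y$ has the right adjoint $Z \mapsto Z \times_Y Y'$; the right leg of this span is an equivalence by Lemma~\ref{lem:equiv}(b). So the transition functors along covers are weak equivalences, whence so are those along sections of covers, and so those along all equivalences. By Theorem~B, the fibres are homotopy fibres. Finally, $\mathcal K$ is contracted onto the identity span by the natural transformations
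\[ (Z \to Y) \longleftarrow (Z = Z) \longrightarrow (X = X) , \]
and these lie over the zigzag $Y \leftarrow Z \to X$.
\end{proof}

\subsection{Coloured contexts}
We next replace $\Eq_B$, for free $B$, by a simplicial set in which $B$ can be varied one variable at a time. Fix an infinitary context $V$ and an assignment $x \colon V \to X$.

\begin{Defn}
For a closed $S \subset V$ and a set $c$ of \emph{colours}, we define an infinitary context $K(S,c)$ and an assignment $p \colon K(S,c) \to X$. Begin with $S$ and $x$, and close under the following rule. Suppose given a finite closed set $D$ of existing variables, a type $\Delta \vdash A$, elements $\delta \in \fr D(\Delta)$ and $a \in X(A,p\delta)$, and a colour $i \in c$. Then the tuple $(D,A,\delta,a,i)$ is a variable, with predecessors $D$, type $(A,\delta)$ and value $a$.
\end{Defn}

If $c$ is non-empty, then $p \colon \fr{K(S,c)} \to X$ is a cover. For $S' \subset S$ and $c' \subset c$, the closed subset $K(S',c') \subset K(S,c)$ comprises the variables which, together with all their predecessors, either lie in $S'$ or have a colour in $c'$. Hence $K(S,\emptyset) = S$ and
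\begin{equation}\label{eq:meet}
K(S,c) \cap K(S',c') = K(S \cap S', c \cap c') ,
\end{equation}
and $K(V,c)$ is the union of the $K(S,c)$ for finite $S$. Any function $c \to c'$ acts on variables by recursively renaming their colours. So, writing $[n] = \{0,\dots,n\}$, we have a cosimplicial model $\fr{K(S,[\bullet])}$ under $\fr S$ and over $X$.

\begin{Defn}
Given a second assignment $y \colon V \to Y$, we define $E_S$ to be the simplicial set whose $n$-simplices are the assignments $f \colon K(S,[n]) \to Y$ which agree with $y$ on $S$, and for which the span $(p,f)$ is extendable.
\end{Defn}

\begin{Prop}\label{prop:simplicial}
There is an equivalence $E_S \simeq \Eq_{\fr S}(X,Y)$, natural in the closed subset $S \subset V$, which takes a vertex $f$ to the span $(p,f)$.
\end{Prop}
\begin{proof}
Let $J$ be the functor from the category of simplices of $E_S$ to $\E_{\fr S}(X,Y)$ which sends $f$ to $(p,f)$. Let $\mathcal T_S$ be the comma category of triples $(f,Z,h \colon Jf \to Z)$. Restricting $f$ and $h$ makes $\mathcal T_S$ strictly functorial in $S$, and its two projections strictly natural. The first projection has a left adjoint. The second is an opfibration. Since $f$ is determined by $h$, and is automatically extendable, its fibre at $Z$ is the category of simplices of the simplicial set of maps $\fr{K(S,[\bullet])} \to Z$ under $\fr S$ and over $X$. By~\eqref{eq:meet} and Lemma~\ref{lem:lift}(a), every map from $\partial\Delta^n$ to this simplicial set extends to $\Delta^n$, for all $n \geqslant 0$. So it is contractible, and both projections are weak equivalences.
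\end{proof}

\section{Amalgamation}\label{sec:amalg}
We now come to the property of spans on which the paper rests. Suppose that $R$ is an infinitary context with assignments $p \colon R \to X$ and $f \colon R \to Y$. We call a closed subset $R' \subset R$ \emph{full} if $p \colon \fr{R'} \to X$ is a cover, and \emph{extendable} if the span $X \leftarrow \fr{R'} \to Y$ is so.

\subsection{Unions of extendable spans}
\begin{Prop}\label{prop:amalg}
Let $R_1,\dots,R_m$ be extendable closed subsets, with $m \geqslant 1$, and suppose that every intersection of one or more of them is full. Then their union is extendable.
\end{Prop}
\begin{proof}
We use induction on $m$, the case $m = 1$ being trivial. Put $S_1 = R_1 \cup \dots \cup R_{m-1}$, $S_2 = R_m$ and $S_0 = S_1 \cap S_2$. We first construct a homomorphism $r \colon \fr{S_1} \to \fr{S_0}$ over $X$ which is the identity on $S_0$. For $v \in S_1$, let
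\[ I(v) = R_m \cap \bigcap \{ R_j : j < m,\ v \in R_j \} . \]
This is a full subset of $S_0$, and $I(u) \subset I(v)$ whenever $u < v$. We may therefore choose, by recursion on $v$, an element $r(v)$ of $\fr{I(v)}$ which has the required type and lies over $p(v)$, taking $r(v) = v$ when $v \in S_0$. The images of these elements in $\fr{S_0}$ define $r$.

By induction and by hypothesis, we have maps of spans $h_i \colon \fr{S_i} \to Z_i$ to bisimulations, for $i = 1,2$. Since $Z_1 \to Y$ is a cover, there is some $\ell \colon \fr{S_2} \to Z_1$ which lifts $f$ and agrees with $h_1$ on $S_0$. Now form the composite bisimulation
\[ Z = Z_2 \times_Y Z_1 \times_X Z_1 , \]
whose middle factor is the reverse of $Z_1$. Its left leg is that of the first factor, and its right leg is that of the last. We have maps of spans
\[ (h_2 r, h_1 r, h_1) \colon \fr{S_1} \to Z \qquad \text{and} \qquad (h_2,\ell,\ell) \colon \fr{S_2} \to Z . \]
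Both restrict to $(h_2,h_1,h_1)$ on $S_0$, and so they glue.
\end{proof}

\begin{Rk}
The composite $Z$ takes the place of the correction term in Moore's algorithm for filling a horn in a simplicial group. Nothing in the argument refers to the operations or equations of the theory.
\end{Rk}

\begin{Prop}\label{prop:reedy}
Let $x \colon V \to X$ and $y \colon V \to Y$ be assignments. For each finite closed $S$, the map from $E_S$ to the strict limit of the $E_{S'}$ over closed $S' \subsetneq S$ is a Kan fibration. Moreover, $E_V$ is the strict limit of the $E_S$ over finite closed $S$.
\end{Prop}
\begin{proof}
A lifting problem for the horn $\Lambda^n_k$ amounts to an assignment $f$ on the union of the subsets
\[ K(S,[n] \setminus \{j\}) \quad (j \neq k) \qquad \text{and} \qquad K(S',[n]) \quad (S' \subsetneq S) \]
which makes each of them extendable. By~\eqref{eq:meet}, every intersection of these is of the form $K(S',c)$ with $k \in c$, and so is full. Thus the union maps to a bisimulation $Z$. By Lemma~\ref{lem:lift}(a) this map extends to $K(S,[n]) \to Z$ over $X$, and composing with $Z \to Y$ solves the problem.

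For the second claim, write $R_S = K(S,[n])$, and let $f \colon R_V \to Y$ make $R_S$ extendable for each finite $S$. We must show that $R_V$ is extendable. By induction on finite $S$, we enlarge $R_S$ to an infinitary context $Z_S$, with assignments to $X$ and $Y$ making $\fr{Z_S}$ a bisimulation. We do so in such a way that $Z_S \cap Z_{S'} = Z_{S \cap S'}$ and $Z_S \cap R_V = R_S$. At stage $S$, Proposition~\ref{prop:amalg} applies to the family comprising $R_S$ and the $Z_{S'}$ for $S' \subsetneq S$. So their union maps to a bisimulation, and we obtain $Z_S$ by extending this map to a cover, using fresh variables. The directed colimit of the $\fr{Z_S}$ is now a bisimulation to which $\fr{R_V}$ maps.
\end{proof}

The first claim says that the diagram $S \mapsto E_S$ is Reedy fibrant. Hence its strict limit, over any downward closed family of finite closed subsets, is a Kan complex and a homotopy limit~\cite{Hirschhorn}.

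\subsection{Continuity}
The space $U[B]$ is defined as a colimit, and there is no formal reason for it to turn colimits in $B$ into limits. Amalgamation shows that it does so in the case we need.

\begin{Prop}\label{prop:cont}
For each infinitary context $V$, the map
\[ U[\fr V] \longrightarrow \holim_{S \subset V \text{ finite closed}} U[\fr S] \]
is an equivalence.
\end{Prop}
\begin{proof}
By Propositions~\ref{prop:paths} and~\ref{prop:simplicial}, the induced maps on path spaces have the form $E_V \to \holim_S E_S$, and these are equivalences by Proposition~\ref{prop:reedy}. It remains to prove surjectivity.

Let $u = (u_S)$ be a point of the limit, and choose a model $X$ with a path from $u_\emptyset$ to $X$. Well-order the finite closed subsets compatibly with inclusion. By recursion, we construct an assignment $x \colon V \to X$ and a path from $u$ to its image. On reaching some $S \neq \emptyset$, we have defined $x$ on exactly those variables of $S$ which lie in a proper closed subset, and we have a path from $u$ to $x$ in $L = \holim_{S' \subsetneq S} U[\fr{S'}]$. It suffices to extend $x$ to $S$, and to lift this path, up to homotopy, to a path from $u_S$ to $x$ in $U[\fr S]$.

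We may suppose that $u_S$ is given by an assignment $y \colon S \to Y$. Form the coloured contexts $K(S',c)$ from $y$. By the three propositions just cited, our path in $L$ is represented by a vertex of the strict limit of the $E_{S'}$. This is an assignment $f$, with values in $X$, on the union of the $K(S',[0])$ for $S' \subsetneq S$; it agrees with $x$ on the variables of $V$, and makes each $K(S',[0])$ extendable. By Proposition~\ref{prop:amalg}, the union maps to a bisimulation from $Y$ to $X$. By Lemma~\ref{lem:lift}(a), this map extends to $K(S,[0])$ over $Y$. We thus obtain an extendable assignment $K(S,[0]) \to X$ which extends $f$. Its restriction to $S$ is the required extension of $x$, and as a vertex of the resulting $E_S$ it is the required path.
\end{proof}

\section{The nerve}\label{sec:nerve}
In this section we pass from models to functors $\C \to \Sp$, among which we count the models themselves. We write $\Nat(F,G)$ for the space of natural transformations. Since filtered colimits of sets are homotopy colimits, we have
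\begin{equation}\label{eq:natfree}
\Nat(\fr V,G) \simeq \holim_{S \subset V \text{ finite closed}} G(\Gamma_S) .
\end{equation}

\subsection{Covers and resolutions}
\begin{Defn}
A functor $F \colon \C \to \Sp$ is \emph{reduced} if $F(1)$ is contractible. It is a \emph{homotopy model} if, in addition, it has small values and preserves pullbacks of display maps. A transformation $F \to G$ is a \emph{cover} if each map
\[ F(\Delta.A) \longrightarrow F(\Delta) \times_{G(\Delta)} G(\Delta.A) \]
is surjective. We write $\Cov(F,G) \subset \Nat(F,G)$ for the components of covers.
\end{Defn}

Covers are again closed under composition and pullback. A cover $t$ between reduced functors is surjective at every context, by induction on length, and from this it follows that
\begin{equation}\label{eq:cancel}
\varphi \text{ is a cover} \qquad \text{if and only if} \qquad \varphi t \text{ is a cover.}
\end{equation}

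\begin{Defn}
A functor is \emph{resolvable} if it is the colimit of a diagram of models and equivalences, indexed by a weakly contractible $\infty$-category, whose coprojections are covers. A functor $G$ is \emph{complete} if, for each cover of models $Y' \to Y$, the map $\Cov(Y,G) \to \Cov(Y',G)$ is an equivalence.
\end{Defn}

Resolvable functors are clearly reduced. The next result is the usual construction of a hypercover.

\begin{Lem}\label{lem:resolve}
Each homotopy model $F$ is covered by a free model. Any cover $Y_0 \to F$ by a model extends to a semisimplicial diagram of models $Y_\bullet$ with colimit $F$, whose face maps and coprojections are covers, and with $Y_n$ free for $n > 0$. In particular, $F$ is resolvable.
\end{Lem}
\begin{proof}
Suppose that $V'$ is obtained from $V$ by adjoining a variable of type $(A,\delta)$. By~\eqref{eq:natfree} and preservation of pullbacks,
\[ \Nat(\fr{V'},F) \simeq \Nat(\fr V,F) \times_{F(\Delta)} F(\Delta.A) . \]
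So the proof of Lemma~\ref{lem:lift}(b), carried out one variable at a time, yields a free cover of $F$. Now given $Y_0,\dots,Y_{n-1}$, their $n$th matching object over $F$ is a finite limit of homotopy models, so a homotopy model; take $Y_n$ to be a free cover of it. The face maps and the maps to $F$ are composites of pullbacks of these covers. At each $\Gamma$, the fibres of $Y_\bullet(\Gamma) \to F(\Gamma)$ are semisimplicial spaces with surjective matching maps, and any such space has contractible colimit~\cite[\S A.5.3]{Lurie}.
\end{proof}

\begin{Lem}\label{lem:extend}
Let $G$ be complete, let $H$ be resolvable, and let $Y \to H$ be one of the coprojections. Then $\Cov(H,G) \to \Cov(Y,G)$ is an equivalence.
\end{Lem}
\begin{proof}
If $p$ is a cover of models with section $s$, then restriction along $p$ is an equivalence on covers of $G$, and so restriction along $s$ preserves such covers and is its inverse. Hence $\Cov(-,G)$ sends equivalences of models to equivalences of spaces. If $H$ is the colimit of the $Y_i$, then~\eqref{eq:cancel} gives $\Cov(H,G) \simeq \holim_i \Cov(Y_i,G)$, which is the limit of a diagram of equivalences over a weakly contractible index.
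\end{proof}

\subsection{The universal functor}
\begin{Defn}
We define $U \colon \C \to \Sp$ by $U(\Gamma) = U[y\Gamma]$. Equivalently, $U$ is the colimit of the inclusion of $\W$ into $[\C,\Sp]$, and we write $\eta_X \colon X \to U$ for the coprojections. Note that $U(1) = \M$.
\end{Defn}

\begin{Lem}\label{lem:eta}
Each $\eta_X$ is a cover.
\end{Lem}
\begin{proof}
A point of $X(\Delta) \times_{U(\Delta)} U(\Delta.A)$ is represented by elements $\gamma \in X(\Delta)$ and $a \in Y(A,\delta)$, for some $Y$ and $\delta$, together with a path from $\delta$ to $\gamma$. By Proposition~\ref{prop:paths}, the path comes from a span $Y \leftarrow Z \to X$ under $y\Delta$. Lifting $a$ along the cover $Z \to Y$ makes this a span under $y(\Delta.A)$. This gives an element of $X(A,\gamma)$, and a path from $a$ to it which lies over the given one.
\end{proof}

In the other direction, covers of $U$ detect equivalences.

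\begin{Lem}\label{lem:detect}
Let $V$ be closed in the infinitary context $W$, and let $f \colon Y = \fr V \to \fr W = X$ be the induced map. If $\eta_X f$ is a cover, then $f$ is an equivalence.
\end{Lem}
\begin{proof}
Call a bisimulation $B$ from $X$ to $X$ \emph{reflexive} if it is equipped with a map of spans $\rho \colon X \to B$. We first prove:
\begin{enumerate}
\item[$(*)$] For any $\delta \in Y(\Delta)$ and $a \in X(A,f\delta)$, there are an element $b \in Y(A,\delta)$, a reflexive bisimulation $B'$, and an element $\beta \in B'(A,\rho f\delta)$ whose images under the two legs are $fb$ and $a$.
\end{enumerate}
Since $\delta$ factors through a finite closed $S \subset V$, we may substitute in $A$ so as to assume that $\Delta = \Gamma_S$ and that $\delta$ is the tautological element. As $\eta_X f$ is a cover, there are some $b \in Y(A,\delta)$ and a path from $fb$ to $a$ in $U(\Delta.A)$ whose image in $U(\Delta)$ is a null-homotopic loop. Let $S'$ be obtained by adjoining to $S$ a greatest variable $v$ of type $A$, and consider the two assignments $S' \to X$ given by $fb$ and by $a$. By Proposition~\ref{prop:reedy}, $E_{S'} \to E_S$ is a Kan fibration, and the constant loop is represented in $E_S$ by the vertex $p$. So there is a vertex $g$ of $E_{S'}$ which agrees with $p$ on $K(S,[0])$. The span $(p,g)$ maps to some bisimulation $B'$. By Lemma~\ref{lem:lift}(a), the cover $p \colon \fr{K(S,[0])} \to \fr W$ has a section which is the identity on $S$. This section makes $B'$ reflexive, and we take $\beta$ to be the image of $v$. This proves $(*)$.

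Now for any reflexive $B$ with legs $s$ and $t$, the span $(1,f)$ maps to the composite span $Y \leftarrow Y \times_X B \to X$, whose left leg is a cover. It suffices to find $B$ for which the right leg is also a cover. A lifting problem for that leg comprises $\delta \in Y(\Delta)$, an element $\beta_0 \in B(\Delta)$ with $s\beta_0 = f\delta$, and some $a' \in X(A,t\beta_0)$. Lift $a'$ to $\beta_1 \in B(A,\beta_0)$, and apply $(*)$ to $\delta$ and $s\beta_1$. Reflexivity of $B'$ gives a map of spans from $B$ to the composite $B' \times_X B$, and in the latter the problem is solved by $(b,(\beta,\beta_1))$. Beginning from $B = X$, we solve all existing problems in this way by a transfinite composite, and repeat $\omega$ times. The colimit is the required $B$.
\end{proof}

\begin{Prop}\label{prop:rigid}
For each model $Y$, the space $\Cov(Y,U)$ is contractible.
\end{Prop}
\begin{proof}
Suppose first that $Y = \fr V$ is free. By~\eqref{eq:natfree} and Proposition~\ref{prop:cont}, we have $\Nat(Y,U) \simeq U[Y]$, with the point $f \colon Y \to X$ corresponding to $\eta_X f$. The point $1_Y$ is a cover by Lemma~\ref{lem:eta}. Its component is contractible by Proposition~\ref{prop:paths}, since the identity span is initial in $\E_Y(Y,Y)$. Any other cover is represented by some $f \colon Y \to X$, which by Lemma~\ref{lem:lift}(b) we may take to be as in Lemma~\ref{lem:detect}. Thus $f$ is an equivalence, and so is a morphism from $1_Y$ to $f$ in $Y \downarrow \W$.

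For general $Y$, resolve it by free models as in Lemma~\ref{lem:resolve}. By~\eqref{eq:cancel}, $\Cov(Y,U)$ is the limit of the contractible spaces $\Cov(Y_n,U)$.
\end{proof}

\subsection{The nerve theorem}
\begin{Defn}
The \emph{nerve} of a model $X$ is the functor $NX \colon \C \to \Sp$ whose value at $\Gamma$ is the fibre of $U(\Gamma) \to U(1) = \M$ at the point $X$. The coprojection $\eta_X$ lifts to a map $\nu_X \colon X \to NX$.
\end{Defn}

Since the nerve is a fibre, it is functorial in the point of $\M$. We can now combine the preceding results.

\begin{Thm}\label{thm:main}
For any generalised algebraic theory, and any models $X$ and $Y$:
\begin{enumerate}[(i)]
\item The nerve $NX$ is complete and resolvable, and $\nu_X$ is a cover. For each complete $G$, restriction along $\nu_X$ is an equivalence $\Cov(NX,G) \to \Cov(X,G)$.
\item Every cover $NX \to NY$ is invertible, and the space of isomorphisms $NX \simeq NY$ is $\Eq(X,Y)$. Thus $N$ is a fully faithful embedding of $\M$ into the space of functors $\C \to \Sp$.
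\item A functor is isomorphic to a nerve just when it is complete and resolvable.
\item For each cover $X \to F$ of a homotopy model, the space of covers $F \to NX$ under $X$ is contractible. If $F$ is complete, then this cover is invertible. Thus $X$ covers a complete homotopy model just when $NX$ is a homotopy model.
\end{enumerate}
\end{Thm}
\begin{proof}
The map $NX \to U$ is a pullback of a map of constant functors, and so its naturality squares are pullbacks. Hence a map into $NX$ is a cover just when its composite with $NX \to U$ is one. A map $Y \to NX$ consists of a map $Y \to U$ together with a path in $\M$ from its value at the empty context to $X$. So Proposition~\ref{prop:rigid} shows that
\begin{equation}\label{eq:rep}
\Cov(Y,NX) \simeq \{\text{paths from $Y$ to $X$ in $\M$}\} ,
\end{equation}
and also that $NX$ is complete.

Since colimits of spaces are stable under pullback, $NX$ is the colimit of the models $Y$ over the $\infty$-category $\W \times_\M \{X\}$. The classifying space of this index is $NX(1)$, which is contractible. The coprojections lie over the $\eta_Y$, and so are covers by Lemma~\ref{lem:eta}; one of them is $\nu_X$. So $NX$ is resolvable, and the rest of (i) is Lemma~\ref{lem:extend}.

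For (ii), consider the maps
\[ \{\text{paths from $X$ to $Y$ in $\M$}\} \longrightarrow \Cov(NX,NY) \longrightarrow \Cov(X,NY) . \]
The second is an equivalence by (i), and the composite is the equivalence~\eqref{eq:rep}. So the first is an equivalence. It takes its values among the isomorphisms, all of which are covers, and its domain is $\Eq(X,Y)$ by Proposition~\ref{prop:paths}.

For (iii), let $G$ be complete and resolvable, with a coprojection $X \to G$. By Lemma~\ref{lem:extend}, there are contractible spaces of covers under $X$ from each of $G$ and $NX$ to each of $G$ and $NX$. Hence $G \simeq NX$ under $X$. For (iv), Lemma~\ref{lem:resolve} makes $X \to F$ a coprojection of a resolution, and the same argument applies.
\end{proof}

Although $\M$ is large, the values of $NX$ are small. Indeed, $X(\Gamma) \to NX(\Gamma)$ is surjective, and the path spaces of $NX(\Gamma)$ are fibres of the maps $E_S \to E_\emptyset$.

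\section{Analysis of the nerve}\label{sec:analysis}
With the nerve theorem in hand, we turn to the question of when $NX$ is a homotopy model. We will see that it is one in the familiar cases, where it is the expected completion; but that in general it cannot be, and no univalent structure can take its place.

\subsection{Fibrant models}
\begin{Prop}\label{prop:fibrant}
Suppose that $\cat{Mod}$ has a Quillen model structure whose trivial fibrations are the covers. If $X$ is fibrant, then $NX$ is the homotopy model sending $\Gamma$ to the derived mapping space from $y\Gamma$ to $X$.
\end{Prop}
\begin{proof}
Free models are cofibrant, and inclusions of closed subsets induce cofibrations. Let $X_\bullet$ be a simplicial resolution with $X_0 = X$. On cofibrant objects, $\Hom(-,X_\bullet)$ computes the derived mapping space, sends cofibrations to Kan fibrations, and preserves weak equivalences~\cite[Ch.~16]{Hirschhorn}. So $F(\Gamma) = X_\bullet(\Gamma)$ is a homotopy model, the inclusion of vertices $X \to F$ is a cover, and~\eqref{eq:natfree} gives $\Nat(Y,F) \simeq \Hom(Y,X_\bullet)$ for free $Y$. Hence $\Nat(-,F)$ inverts covers between free models. By Lemma~\ref{lem:resolve}, it then inverts each cover of a model by a free one, and so all covers of models. By~\eqref{eq:cancel}, $F$ is complete, and Theorem~\ref{thm:main}(iv) applies.
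\end{proof}

For example, take the theory of simplicial sets with Joyal's model structure. The nerve of a quasicategory then has, as its spaces of simplices, the associated complete Segal space of~\cite{JT}. Note that the nerve was constructed without any reference to the model structure.

\subsection{Univalent structures}
For the rest of the paper, we consider \emph{signatures}: theories with no term constants and no equations. The type constants, or \emph{sorts}, of a signature form a direct category $L$ with finite slices~\cite{Makkai}, and its \emph{height} is the greatest number of sorts in a chain of dependencies. The models are the presheaves of sets on $L$. Each is free on its own elements, and submodels are closed subsets. The homotopy models are the presheaves of spaces; for finite height, these are the structures of~\cite{ANST}, interpreted in spaces. We write $\Str(L)$ for the space of homotopy models.

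\begin{Defn}
Let $F$ be a homotopy model, and $a$ a point of the total space $F(A)$ of a sort $A$. We define $r \colon F[a] \to F$ by adjoining a second copy of $a$. Thus $F[a](A) = F(A) \amalg \{*\}$ with $r(*) = a$, while $r$ is \emph{cartesian} at every other sort, meaning that the family interpreting it in $F[a]$ is pulled back from $F$. The map $r$ is a cover with an evident section $F \to F[a]$. We call $F$ \emph{univalent} if, for each sort $A$, the map $a \mapsto F[a]$ from $F(A)$ to the space of homotopy models under $F$ is an inclusion of components.
\end{Defn}

The isomorphisms $F[a] \simeq F[a']$ under $F$ are the \emph{indiscernibilities} of~\cite{ANST}, and the definition is theirs.

\begin{Prop}\label{prop:univalent}
Complete homotopy models are univalent.
\end{Prop}
\begin{proof}
Let $F$ be complete, and let $r \colon F' \to F$ be any cover of homotopy models with a section. On covering $F'$ by a model, Lemmas~\ref{lem:resolve} and~\ref{lem:extend} show that $r^* \colon \Cov(F,F) \to \Cov(F',F)$ is an equivalence. So the covers $F' \to F$ which retract the given section form a contractible space.

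Now take $F' = F[a]$. The fibre of $a' \mapsto F[a']$ at $F[a]$ is the space of retractions $F[a] \to F$ which are cartesian at every sort other than $A$. Such retractions are covers. So this fibre is a non-empty union of components of a contractible space.
\end{proof}

\begin{Ex}\label{ex:cat}
The signature $L_{\mathrm{cat}}$ for categories has a sort of objects, a sort of arrows between two objects, and three sorts expressing identities, composition and equality of arrows. The Rezk completion of a category $\mathcal D$ is the homotopy model $F$ whose space of objects is the classifying space of the groupoid of isomorphisms of $\mathcal D$, with the hom-sets of $\mathcal D$ above it~\cite{AKS}.

If a model $Y$ covers $F$, then its equality sort is a congruence whose quotient is a category $[Y]$. This property passes both ways along covers of models, and such covers induce equivalences of categories. Moreover $\Cov(Y,F)$ is the groupoid of equivalences $[Y] \to \mathcal D$. So $F$ is complete, and is therefore the nerve of $\mathcal D$.
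\end{Ex}

\subsection{Two counterexamples}
We first show that completions need not exist among univalent structures.

\begin{Prop}\label{prop:none}
There is a signature of height three with a finite model which covers no univalent homotopy model.
\end{Prop}
\begin{proof}
Take sorts $O$, $A(x,y)$ for $x,y : O$, and $E(a,b)$ for $a,b : A(x,y)$. Let $X$ have one vertex $x$ and two loops, with $E$ interpreted by equality. Suppose that $X \to F$ is a cover with $F$ univalent. In a univalent structure of height three, the sorts of the top two levels are families of propositions and of sets respectively~\cite{ANST}. Since we have a cover, $F(O)$ is connected, and $A(x,x)$ has exactly two elements, on which $E$ is equality. So $A$ is a double covering space of $F(O) \times F(O)$, and $E$ is equality everywhere.

An automorphism of $F[x]$ under $F$ consists of automorphisms of $A(x,-)$, of $A(-,x)$ and of $A(x,x)$, chosen independently. These form the group $(\mathbb Z/2)^3$. A loop at $x$ whose monodromies in the two variables of $A$ are $\lambda$ and $\mu$ induces the automorphism $(\lambda,\mu,\lambda+\mu)$. So the element $(0,0,1)$ is not induced by any loop, contradicting univalence.
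\end{proof}

Next we show that, even when a univalent completion exists, it need not be unique. For a signature $L$, let $L'$ be obtained by adjoining two sorts $P$ and $Q$, and giving every sort of $L$ the further parameters $x : P$ and $y : Q$. A homotopy model of $L'$ is then a pair of spaces $P$ and $Q$ with a map $\varphi \colon P \times Q \to \Str(L)$.

\begin{Lem}\label{lem:pairing}
Suppose that the values of $\varphi$ are complete, and that its transposes $P \to \Map(Q,\Str(L))$ and $Q \to \Map(P,\Str(L))$ are inclusions of components. Then $\varphi$ is univalent.
\end{Lem}
\begin{proof}
The condition on the transposes is exactly univalence at $P$ and $Q$. At any other sort, $F[a] \to F$ is a family, over $P \times Q$, of covers of the $\varphi(x,y)$ with sections. By the first paragraph of the proof of Proposition~\ref{prop:univalent}, the retractions which are covers form a limit of contractible spaces. We conclude as in the second paragraph of that proof.
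\end{proof}

\begin{Prop}\label{prop:split}
There is a signature of height four with a non-invertible cover between univalent homotopy models.
\end{Prop}
\begin{proof}
We use $L'_{\mathrm{cat}}$. The Rezk completion of the one-object groupoid $\mathbb Z/2$ is complete by Example~\ref{ex:cat}. Since $\mathbb Z/2$ is abelian and has no non-trivial automorphism, its component in $\Str(L_{\mathrm{cat}})$ is $K = K(\mathbb Z/2,2)$. Let $R = K(\mathbb Z/2,1)$, and define homotopy models $F$ and $G$ by
\begin{align*}
F &: & P = Q &= K , & \varphi(k,k') &= k + k' ; \\
G &: & P = Q &= K \times R , & \varphi((k,r),(k',r')) &= k + k' + r \smile r' .
\end{align*}
Each component of $\Map(Q,K)$ has $\pi_1 = H^1(Q;\mathbb Z/2)$ and $\pi_2 = H^0(Q;\mathbb Z/2)$, and no higher homotopy. In both cases, the transpose $P \to \Map(Q,K)$ is an isomorphism on $\pi_2$, as we see by evaluating at the base point of $Q$. For $F$, both fundamental groups vanish. For $G$, the generator of $\pi_1(R)$ goes to the generator of $H^1(K \times R;\mathbb Z/2) = \mathbb Z/2$. So in both cases the transpose is an equivalence onto a component, and by symmetry Lemma~\ref{lem:pairing} applies.

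The inclusion of the base point of $R$ induces a map $F \to G$ which is surjective at $P$ and $Q$ and cartesian at the other sorts. So it is a cover, and it is not invertible because $R$ is not contractible.
\end{proof}

Any model which covers $F$ also covers $G$, and so has two non-isomorphic univalent completions. Both counterexamples live in spaces, so that the statements they refute cannot be proved in any type theory which has a model there.

\subsection{Realising homotopy types}
The univalent structures for a signature of height three form a $2$-type~\cite{ANST}, and one might expect the same of $\M$. We conclude by showing that there is no such bound. The encoding is by cocycles on tuples of points, in the manner of the polygroupoids of~\cite{GKK}.

\begin{Thm}\label{thm:realise}
Every connected space is a component of the space of models of some signature of height three. For each $n \geqslant 1$, the space $K(\mathbb Z/2,n)$ arises in this way from a finite model of a finite signature.
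\end{Thm}
\begin{proof}
Write the space as $BH$ for a simplicial group $H$~\cite[\S26]{May}. Our signature has a sort $O$; a sort $A_n(x_0,\dots,x_n)$ for each $n \geqslant 0$; and, for each monotone $\alpha \colon [m] \to [n]$ and $h \in H_m$, a sort $C_{\alpha,h}(a,b)$ with parameters
\[ x_0,\dots,x_n : O , \qquad a : A_n(x_0,\dots,x_n) , \qquad b : A_m(x_{\alpha 0},\dots,x_{\alpha m}) . \]
For a set $T$, let $X_T$ be the model in which $O = T$, each fibre of $A_n$ is $H_n$, and $C_{\alpha,h}(a,b)$ is a singleton if $b = \alpha^*(a)h$ and empty otherwise. Put $X = X_{[0]}$, and write $\nabla T$ for the simplicial set with $n$-simplices $T^{n+1}$.

Suppose that $p \colon Y \to X$ is a cover, and $g \colon Y \to X$ any homomorphism. Preservation of the $C_{1,h}$ says that, on the fibre of $A_n$ at a tuple $\vec x$, we have $g(a) = \theta(\vec x)p(a)$ for a unique $\theta(\vec x) \in H_n$. Preservation of the remaining $C_{\alpha,h}$ says that $\theta$ is a simplicial map $\nabla Y(O) \to H$. Conversely, any such $\theta$ defines a homomorphism, which is visibly a cover. So every homomorphism $Y \to X$ is a cover.

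It follows that every model in the component $\W_X$ of $X$ covers $X$. Indeed, let $t \colon Y' \to Y$ be a cover. If $Y$ covers $X$, then so does $Y'$. If $p \colon Y' \to X$ is a cover and $s$ is a section of $t$, then $pst$ is a cover, and so too is $ps$ by~\eqref{eq:cancel}. By Lemma~\ref{lem:equiv}(b), every homomorphism between models in $\W_X$ is now an equivalence.

Let $G$ be the simplicial group with $G_n = \Hom(\nabla[n],H)$. Restriction along $\Delta^n \to \nabla[n]$ gives a homomorphism $G \to H$, which is a weak equivalence since $H$ is a Kan complex~\cite[\S1]{JT}. Let $\mathcal A \subset \W_X$ comprise the $X_{[n]}$ and the homomorphisms which are monotone on $O$. A map $X_{[m]} \to X_{[n]}$ of $\mathcal A$ is a pair of a monotone map and an element of $G_m$. So $\mathcal A$ is the Grothendieck construction on the simplicial group $G$, and $\abs{\mathcal A} \simeq BG \simeq BH$ by~\cite{Thomason}.

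Finally, let $Y \in \W_X$ and choose a cover $Y \to X$. Each map $X_{[n]} \to Y$ is isomorphic, by a unique element of $G_n$, to one lying over the standard projection $X_{[n]} \to X$. So $\mathcal A \downarrow Y$ is equivalent to the category of simplices of the simplicial set of maps $X_{[\bullet]} \to Y$ over $X$. This is a contractible Kan complex by Lemma~\ref{lem:lift}(a), and so $\abs{\W_X} \simeq \abs{\mathcal A}$ by Theorem~A.

If $H$ is $d$-coskeletal, then the same argument works using only the sorts with $m,n \leqslant d$. The Dold--Kan model of $K(\mathbb Z/2,n-1)$ is $n$-coskeletal and finite in each degree, which gives the last claim.
\end{proof}

\begin{Rk}
By Theorem~\ref{thm:main}, the nerve of the model $X$ above has $H$ as its group of automorphisms. If $H$ is not $1$-truncated, then no univalent structure of the same signature has this property. So the homotopy theory determined by three levels of dependency already exceeds what can be recorded by giving a space for each sort. To recover it one must give a space for each context, as the nerve does.
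\end{Rk}

\begin{thebibliography}{99}
\bibitem{AKS} B.~Ahrens, K.~Kapulkin and M.~Shulman. Univalent categories and the Rezk completion. \emph{Math. Structures Comput. Sci.} 25 (2015), 1010--1039.
\bibitem{ANST} B.~Ahrens, P.~R. North, M.~Shulman and D.~Tsementzis. The univalence principle. \emph{Mem. Amer. Math. Soc.} 305 (2025). arXiv:2102.06275.
\bibitem{Almeida} D.~Almeida. A categorical model structure for generalized algebraic theories. arXiv:2608.27667 (2026).
\bibitem{BH} C.~Bardomiano Mart\'inez and S.~Henry. Homotopy languages. arXiv:2510.02607 (2025).
\bibitem{Brown} K.~S. Brown. Abstract homotopy theory and generalized sheaf cohomology. \emph{Trans. Amer. Math. Soc.} 186 (1973), 419--458.
\bibitem{CCY} T.~Campion, G.~Cousins and J.~Ye. Classifying spaces and the Lascar group. \emph{J. Symb. Log.} 86 (2021), 1396--1431.
\bibitem{Cartmell} J.~Cartmell. Generalised algebraic theories and contextual categories. \emph{Ann. Pure Appl. Logic} 32 (1986), 209--243.
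\bibitem{Cisinski} D.-C. Cisinski. \emph{Higher categories and homotopical algebra}. Cambridge University Press, 2019.
\bibitem{DK} W.~G. Dwyer and D.~M. Kan. Function complexes in homotopical algebra. \emph{Topology} 19 (1980), 427--440.
\bibitem{Frey} J.~Frey. Duality for clans: an extension of Gabriel--Ulmer duality. arXiv:2308.11967 (2023).
\bibitem{Garner} R.~Garner. Combinatorial structure of type dependency. \emph{J. Pure Appl. Algebra} 219 (2015), 1885--1914.
\bibitem{GKK} J.~Goodrick, B.~Kim and A.~Kolesnikov. Type-amalgamation properties and polygroupoids in stable theories. \emph{J. Math. Log.} 15 (2015).
\bibitem{Hirschhorn} P.~S. Hirschhorn. \emph{Model categories and their localizations}. American Mathematical Society, 2003.
\bibitem{JT} A.~Joyal and M.~Tierney. Quasi-categories vs Segal spaces. \emph{Contemp. Math.} 431 (2007), 277--326.
\bibitem{KL} K.~Kapulkin and P.~LeF. Lumsdaine. The homotopy theory of type theories. \emph{Adv. Math.} 337 (2018), 1--38.
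\bibitem{KS} K.~Kapulkin and K.~Szumi{\l}o. Internal languages of finitely complete $(\infty,1)$-categories. \emph{Selecta Math.} 25 (2019).
\bibitem{LS} C.~Leena Subramaniam. \emph{From dependent type theory to higher algebraic structures}. PhD thesis, Universit\'e de Paris, 2021.
\bibitem{Lurie} J.~Lurie. \emph{Spectral algebraic geometry}. Book draft, 2018.
\bibitem{Makkai} M.~Makkai. First order logic with dependent sorts, with applications to category theory. Manuscript, 1995.
\bibitem{Maruyama} Y.~Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624 (2026).
\bibitem{May} J.~P. May. \emph{Simplicial objects in algebraic topology}. Van Nostrand, 1967.
\bibitem{Petrowitsch} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708 (2026).
\bibitem{Quillen} D.~Quillen. Higher algebraic $K$-theory I. \emph{Lecture Notes in Math.} 341 (1973), 85--147.
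\bibitem{Rezk} C.~Rezk. A model for the homotopy theory of homotopy theory. \emph{Trans. Amer. Math. Soc.} 353 (2001), 973--1007.
\bibitem{Thomason} R.~W. Thomason. Homotopy colimits in the category of small categories. \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 91--109.
\end{thebibliography}
\end{document}
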